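# ARCHIMEDEAN-TYPE COUPLING IN A COSMIC DARK FLUID: A SHARP ANTI-GAUSSIAN BOUND AND A CLASSIFICATION OF THE LATE-TIME EXPANSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Balakin–Bochkarev model, in which dark matter particles feel a force proportional to the gradient of the dark energy pressure. We prove that its anti-Gaussian solution has the largest possible growth rate. For every dark energy equation of state, $\log a(t)\le 8\pi Gt^2/(3{\cal V})+O(t)$, where ${\cal V}>0$ is the largest coupling constant. For the relaxation law $\rho=\rho_0+\sigma\Pi+\xi\dot\Pi/H$ with $\xi,\rho_0>0$, we classify all solutions that expand forever, for arbitrary $\sigma$, particle masses and isotropic distributions. Asymptotically anti-Gaussian solutions exist throughout the strip $-1<\sigma<3$, with no relation among the parameters, and we determine exactly when they can pass through a nonsingular bounce. Anti-Gaussian expansion attracts an open set of initial data if and only if $\sigma=-1$ and $3{\cal V}\rho_0<4(3\xi-1)$.

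## I. INTRODUCTION

An exchange of energy between dark energy (DE) and dark matter (DM) can change the future of the Universe. Phantom DE by itself can produce a Big Rip [1], a Little Rip [2], or the milder regime $H\propto t$ known as the little sibling of the Big Rip [3]. Suitable phenomenological couplings to DM replace a rip by de Sitter expansion (see, e.g., [4]).

Balakin and Bochkarev [5] derived the coupling from kinetic theory, using an Archimedean-type force. Their DE has a relaxation-type equation of state with parameters $\rho_0$, $\sigma$ and $\xi$. Their main result is the nonsingular anti-Gaussian solution $a\propto\exp[8\pi G(t-t^*)^2/(3{\cal V})]$. It requires $\sigma=-1$, massless DM and a tuned DM density, and it is unstable. They gave related solutions in the cold and DE-dominated approximations, and found the domain of linear stability of the de Sitter state.

In [6] the same authors studied the model numerically. For $\sigma=-1$ and a simplified exponential source they described the phase plane, including a stable node and a saddle. They left open the determination of the domain of nonsingular, asymptotically stable solutions. In [7] they showed that the force can heat the DM until it competes with the DE, and that this removes the Big Rip when $\xi=0$. For $\xi\ne0$ their qualitative and numerical analysis gave Little Rip, Pseudo Rip and cyclic regimes. The heating mechanism used below is theirs. The later exactly solvable models [8,9] have a different coupling, of Volterra type.

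We keep the full kinetic source and obtain three results. *First*, the anti-Gaussian law is a sharp upper bound on the expansion, whatever the DE equation of state. *Second*, for $\xi,\rho_0>0$ there are exactly four types of unlimited expansion, and we find the exact parameter range of each. In particular, for $\sigma\neq-1$ the Little Rip occurs only for initial data of measure zero. *Third*, nonsingular, asymptotically anti-Gaussian universes exist in an explicit two-dimensional region of the $(\xi,\sigma)$ plane, for DM of any mass.

The paper is organized as follows. Section II contains the master equations and estimates for the DM moments. In Sec. III we derive the upper bound. In Sec. IV we classify the solutions that expand forever. Section V treats their existence and stability, and constructs the bounces. In Sec. VI we discuss the results.

## II. MASTER EQUATIONS

### A. Gravity field and dark matter

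The space-time is spatially flat, homogeneous and isotropic, and the speed of light is unity. Let $\rho,\Pi$ be the DE energy density and pressure, and let $E,P$ be those of the particles. Then

$$H^2=\frac{8\pi G}{3}(\rho+E),\qquad \dot\rho+\dot E+3H(\rho+E+\Pi+P)=0. \tag{1}$$

There are finitely many sorts of particles, with masses $m_j\ge0$ and couplings ${\cal V}_j\ge0$. We assume ${\cal V}\equiv\max_j{\cal V}_j>0$. Uncoupled matter is included by setting ${\cal V}_j=0$. The Archimedean-type force conserves the particle number and makes each physical momentum vary as $a^{-1}e^{-{\cal V}_j\Pi}$ [5].

We use the variables

$$\tau=\log\frac{a(t)}{a(t_0)},\quad z=-{\cal V}\Pi,\quad w={\cal V}(\rho+E),\quad \varepsilon={\cal V}E,\quad p={\cal V}P, \tag{2}$$

and the constants $\nu_j={\cal V}_j/{\cal V}$ and $\alpha=8\pi G/(3{\cal V})$. A prime denotes $d/d\tau$, and $v\equiv z'$.

The momentum of a particle is $q=ke^{\nu_jz-\tau}$, where $k$ is conserved. Let $e^{-3\tau}dn_j(k)$ be the number density in the interval $dk$. Then $\varepsilon=\sum_j\varepsilon_j$ and $p=\sum_jp_j$, where

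$$\varepsilon_j={\cal V}e^{-3\tau}\int\sqrt{m_j^2+q^2}\,dn_j,\qquad 3p_j={\cal V}e^{-3\tau}\int\frac{q^2\,dn_j}{\sqrt{m_j^2+q^2}}. \tag{3}$$

We assume only that $\int dn_j<\infty$ and $0<\int k\,dn_j<\infty$. This covers the distributions of [5] at any nonzero temperature. The moments (3) are smooth functions of $(\tau,z)$, and Eqs. (1) become

$$H^2=\alpha w,\qquad \dot H=\tfrac12\alpha w',\qquad w'=3(z-p-w). \tag{4}$$

### B. Estimates for the macroscopic moments

Differentiation of (3) gives

$$\partial_\tau\varepsilon=-3(\varepsilon+p),\qquad g\equiv\partial_z\varepsilon=3\sum_j\nu_jp_j. \tag{5}$$

It also gives $\partial_\tau p_j<0$ and $\partial_zp_j\ge\nu_jp_j$. Put $A_j={\cal V}\int k\,dn_j$ and $M={\cal V}\sum_jm_j\int dn_j$, and define

$$h_j=A_je^{\nu_jz-4\tau},\qquad h=\sum_{\nu_j=1}h_j\equiv Ae^{z-4\tau},\qquad \hat g=\sum_j\nu_jh_j. \tag{6}$$

Thus $A>0$ and $h'=h(v-4)$. The inequalities

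$$q-m\le\frac{q^2}{\sqrt{m^2+q^2}}\le q\le\sqrt{m^2+q^2}\le q+m,\qquad \frac{m^2}{\sqrt{m^2+q^2}}\le m$$

imply

$$\varepsilon\ge h,\quad 0\le\varepsilon-3p\le Me^{-3\tau},\quad 0<g\le\hat g,\quad \min\{3p,\,g,\,\partial_zg\}\ge h-Me^{-3\tau}. \tag{7}$$

For $\nu_j<1$ we have $h_j=A_j(h/A)^{\nu_j}e^{-4(1-\nu_j)\tau}$. Hence, for all $\tau\ge0$ and all $z$,

$$|\varepsilon-h|+|3p-h|+|g-h|+|\hat g-h|\le C(1+h)e^{-\delta\tau}. \tag{8}$$

Here and below $C$ and $\delta$ are positive constants that may change from line to line.

### C. Dark energy dynamics

In Secs. IV and V we use the equation of state $\rho=\rho_0+\sigma\Pi+\xi\dot\Pi/H$ of [5], with $\xi>0$ and $\rho_0>0$. Set

$$r={\cal V}\rho_0,\qquad b=3\xi+\sigma,\qquad c=3(1+\sigma),\qquad h_*=3\xi-\frac{3r}4-\frac{3-\sigma}4 .$$

The equation of state reads

$$\xi v=r-\sigma z+\varepsilon-w. \tag{9}$$

Combining it with (4) and (5), we obtain the key equation of [5] and a trace identity:

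$$\xi v'=(g-b)v-cz+3r, \tag{10}$$

$$(w+\xi z)'+4w=r+(3-\sigma)z+(\varepsilon-3p). \tag{11}$$

Initial data $(z,w)$ may be posed at any $\tau=T\ge0$. The terms "open" and "measure zero" refer to this plane, with the conserved distributions $n_j$ held fixed.

For $c\ne0$ put $z_\infty=r/(1+\sigma)$ and $u=z-z_\infty$. Then (10) becomes

$$\xi u''+(b-\gamma)u'+cu=0, \tag{12}$$

with $\gamma=g(\tau,z(\tau))$. We call the case $\gamma=0$ the free equation. Its roots $s_1,s_2$ solve $\xi s^2+bs+c=0$. We shall use Levinson's theorem, including its version for a double root [10], in the following form.

**(L)** *Let $\gamma(\tau)$ be continuous and $O(e^{-\delta\tau})$. Then there is a linear bijection between the solutions $u$ of (12) and the solutions $U$ of the free equation such that $|u-U|+|u'-U'|=o(|U|+|U'|)$ as $\tau\to\infty$.*

## III. ANTI-GAUSSIAN BOUND FOR AN ARBITRARY EQUATION OF STATE

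In this section $\Pi(t)$ is any continuously differentiable function, and Eq. (9) is not used. Consider an interval of expansion that begins at $t_0$. We have $z=4\tau+\log(h/A)$, and the function $3\log h-h$ is maximal at $h=3$. Therefore (4) and (7) give

$$w'+3w\le 3z-h+Me^{-3\tau}\le12\tau+3\log\frac3A-3+Me^{-3\tau}.$$

Multiplying by $e^{3\tau}$ and integrating, we find

$$w(\tau)\le4\tau+w_*+[w(0)-w_*+M\tau]e^{-3\tau},\qquad w_*=\log\frac3A-\frac73 . \tag{13}$$

In particular $w\le\bar w+4\tau$, where $\bar w=\max\{w(0),w_*\}+M$. Hence $H=\dot\tau\le\sqrt{\alpha(\bar w+4\tau)}$, and the time derivative of this square root is at most $2\alpha$. With $\bar H=\sqrt{\alpha\bar w}$ we arrive at the following conclusion.

**Statement 1.** *For any DE equation of state, as long as the Universe expands,*

$$H(t)\le\bar H+\frac{16\pi G}{3{\cal V}}(t-t_0),\qquad a(t)\le a(t_0)\exp\left\{\bar H(t-t_0)+\frac{8\pi G}{3{\cal V}}(t-t_0)^2\right\}. \tag{14}$$

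Thus neither $a$ nor $H$ can diverge in finite time during expansion. A Little Rip in which $H$ grows faster than linearly is also impossible. The coefficient of $t^2$ does not depend on the abundance, mass or temperature of the DM.

The bound is sharp. For one massless sort with $\sigma=-1$, the exact solution of [5] is

$$h\equiv h_*>0,\qquad z=4\tau+\log(h_*/A),\qquad w=z-(h_*+4)/3 .$$

It attains the coefficient of $t^2$ in (14). When $h_*=3$ it turns (13) into an equality for all $\tau$.

## IV. CLASSIFICATION OF THE LATE-TIME BEHAVIOR

### A. Continuation and growth of solutions

Suppose that $w>0$ up to a finite value $\tau_1$. By (13), $w$ is bounded. Equation (9) with $\varepsilon\ge0$ then bounds $z$ from below. By (7), $z-p/2\le C$ on this interval, so $w'\le C-3p/2$. Since $w>0$, the integral of $p$ is finite, and by (7) so is that of $\varepsilon$. Equation (9) now bounds $z$ from above, and the solution extends beyond $\tau_1$.

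Only three possibilities remain.

*(i) Turning point.* The first zero of $w$ is simple. It is reached in finite cosmic time. The equation $\ddot\tau=\alpha w'(\tau)/2$ continues the solution smoothly, by time reflection, into a contraction.

*(ii) Static limit.* The first zero of $w$ is multiple. The scale factor tends to a finite value as $t\to\infty$.

*(iii) Eternal expansion.* We have $w>0$ for all later $\tau$. By (14), $\tau\to\infty$ corresponds to $t\to\infty$.

We claim that every eternal solution satisfies

$$h+|z|+|v|=O(\tau). \tag{15}$$

For $\tau\ge1$, Eqs. (7), (9) and (13) give

$$\xi h'/h\ge h-|\sigma||\log h|-C\tau .$$

Choose $N$ so large that $h\ge N\tau$ makes the right-hand side at least $h/2$, and $h/2\ge2\xi$. If $h\ge N\tau$ held at one moment, $h/\tau$ would increase from then on. The inequality $h'\ge h^2/(2\xi)$ would then force a blow-up at finite $\tau$. Hence $h=O(\tau)$.

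It follows that $z\le C\tau$, $\varepsilon=O(\tau)$ and $|v|\le C(|z|+\tau)$. Next, $w'\le3z$ gives $3\int_\tau^{\tau+1}z\,ds\ge-w(\tau)\ge-C\tau$. Each interval $[\tau,\tau+1]$ therefore contains a point where $|z|\le C\tau$, and Gronwall's inequality yields (15).

By (8), whenever $h=O(\tau)$ the functions $\varepsilon$, $3p$, $g$ and $\hat g$ differ from $h$ by exponentially small terms.

### B. Models with $\sigma\ne-1$

#### 1. Exclusion of unbounded oscillations

We show that for an eternal solution either $z$ is bounded above, or else $c>0$, $z\to+\infty$ and $v>0$ at late times. We may assume $u\not\equiv0$, so that $u$ and $u'$ never vanish together.

Let $c<0$. By (12), $(uu')'>0$ at every zero of $uu'$, so $u$ is eventually monotonic. If $u\to+\infty$, then $\xi u''+bu'\ge|c|u$ at late times. Integration shows that $\xi u'+bu$ grows faster than $\tau$, contrary to (15).

Let $c>0$. If $u$ is eventually negative, there is nothing to prove. If it is eventually positive, all its late critical points are strict maxima. Then $u'$ eventually has a fixed sign, and the assertion follows.

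It remains to consider $c>0$ with infinitely many zeros of $u$. Where $u\le0$, it solves (12) with $\gamma=g(\tau,\min\{z,z_\infty\})=O(e^{-\delta\tau})$. If the roots were real, (L) would give a solution of this equation without late zeros. Sturm's separation theorem would then forbid late negative half-waves of $u$. So the roots are complex.

Let $\tau_n\to\infty$ be the zeros of $u$ at which $v_n=v(\tau_n)>0$. By (9) and $w>0$,

$$0<\xi v_n<z_\infty+\varepsilon(\tau_n,z_\infty)\le C .$$

Let $U$ be the free solution with $U(0)=0$ and $U'(0)=1$, and choose $\ell>0$ with $U(\ell)<0$. Put $N=(1+\max_{[0,\ell]}|U|)\sup_nv_n$.

As long as $u\le N$, the coefficient $g$ on $[\tau_n,\tau_n+\ell]$ is $O(e^{-\delta\tau_n})$. By continuous dependence, $u(\tau_n+s)/v_n-U(s)$ is then uniformly small for large $n$. Consequently $u$ does not reach $N$ on this interval and is negative at its end. All late positive half-waves are thus bounded by $N$.

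#### 2. Solutions with $z$ bounded above

Here $g$ and $\varepsilon$ decay exponentially, so (L) applies. By (15), the corresponding free solution $U$ cannot grow exponentially. Since $c\ne0$, either $U\to0$, or $b=0<c$ and $U$ is a nonzero harmonic oscillation. Equation (9) gives

$$w=z_\infty-\sigma U-\xi U'+o(1). \tag{16}$$

If $\sigma<-1$, then $w\to z_\infty<0$, so no eternal solution exists. If $\sigma>-1$ and $b\le0$, the only decaying free solution is $U=0$, which corresponds to $z\equiv z_\infty$.

#### 3. Solutions with $z\to+\infty$

Assume that $c>0$, $v>0$, $z\to\infty$ and $h=O(\tau)$. For later use, we derive the asymptotics without assuming $w>0$.

Put $B=|b|+1$. At late times $\xi v'\le(h+B)v-cu$. Suppose that at such a moment $v<4$ and $(h+B)v-cu<0$. Then $v$ and $h$ decrease while $u$ increases. Both inequalities persist, and $v'$ stays below a negative constant, which contradicts $v>0$.

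Hence $v<4$ implies $h>cu/4-B$. Once $u$ is large, $h$ cannot decrease while $h\le1$. It is therefore bounded away from zero, and $z=4\tau+O(\log\tau)$.

By (11), the function $L=w+\xi z$ obeys

$$L'+4L=r+(3-\sigma+4\xi)z+O(e^{-3\tau}). \tag{17}$$

This gives $w=(3-\sigma)\tau+O(\log\tau)$. We now write (9) as

$$\xi\frac{h'}h=h-Q,\qquad Q\equiv w+\sigma z+4\xi-r+h-\varepsilon=c\tau+O(\log\tau). \tag{18}$$

This equation is linear in $1/h$. Put $\mu(s)=\exp(-\xi^{-1}\int_\tau^sQ)$. Since $1/h$ is bounded, $\xi/h(\tau)=\int_\tau^\infty\mu\,ds$. Also $\int_\tau^\infty Q\mu\,ds=\xi$, and therefore

$$h(\tau)=\frac{\int_\tau^\infty Q\mu\,ds}{\int_\tau^\infty\mu\,ds}. \tag{19}$$

For large $\tau$ we have $Q\ge c\tau/2$ on $[\tau,\infty)$ and $Q\le2c\tau$ on $[\tau,\tau+1]$. The mean of $s-\tau$ with weight $\mu$ is thus $O(1/\tau)$. Equation (19) gives $h=c\tau+O(\log\tau)$, that is,

$$z=4\tau+\log\frac{c\tau}A+O\left(\frac{\log\tau}\tau\right). \tag{20}$$

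Substituting (20) into (17), we obtain $L=r/4+(3-\sigma+4\xi)(z-1)/4+o(1)$. Hence $Q=cz/4+h_*+o(1)$. A second use of (19) gives $h-Q\to0$, so $v\to4$ by (18). Together with (11), this yields

$$\varepsilon=\frac c4z+h_*+o(1),\qquad w=\frac{3-\sigma}4(z-1)+\frac r4-\xi+o(1),\qquad v\to4,\qquad w'\to3-\sigma. \tag{21}$$

Positivity of $w$ requires $\sigma<3$, or $\sigma=3$ and $r\ge4\xi$. If $\sigma=3$ and $r=4\xi$, Eq. (11) becomes $(w+\xi\log h)'=-4w+O(e^{-3\tau})$. For $w>0$ this contradicts $h\to\infty$, so that borderline case is excluded.

### C. Special model with $\sigma=-1$

Now $c=0$, $h_*=b-3r/4$, and

$$\xi v'=(g-b)v+3r=(g-b)(v-4)+4(g-h_*),\qquad w=z+r+\varepsilon-\xi v. \tag{22}$$

Consider an eternal solution. Since $v'>0$ at every zero of $v$, either $v>0$ eventually or $v<0$ always. In the second case $gv$ is exponentially small. Equations (15) and (22) then give $v\to+\infty$ if $b=0$, and $v\to3r/b$ otherwise. Negative $v$ requires $b<0$, but then $w\to-\infty$.

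So $v>0$ eventually, and $\xi v'\ge3r-bv$. If $b\le0$, then $v\to\infty$, contrary to $z=O(\tau)$. Thus

$$b>0,\qquad v\ge\frac{3r}b-Ce^{-b\tau/\xi}. \tag{23}$$

At a critical point of $h$ we have $v=4$ and $\xi(\log h)''=4(g-h_*)$. Late local maxima of $h$ are therefore at most $h_*+o(1)$, and late local minima are at least $h_*-o(1)$. This excludes $\liminf h<\limsup h$. The limit of $h$ cannot be infinite, since then $\xi v'\ge3r$ eventually. Two cases remain.

*(i) The limit is positive.* Equation (22) implies

$$(\xi v-h+b\log h)'=4(h-h_*)+(g-h)v .$$

The last term is exponentially small. Unless $h\to h_*$, the function $|v|$ grows linearly, contrary to $z=O(\tau)$. Hence $h\to h_*>0$. Since $g-b\to-3r/4<0$, Eq. (22) gives $v\to4$. All of (21) follows, with $z=4\tau+\log(h_*/A)+o(1)$.

*(ii) The limit is zero.* If $3r/b\ge4$, then (23) would bound $\log h$ from below. So again $h_*>0$. Since $g\to0$, Eqs. (22) and (4) give

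$$\varepsilon\to0,\qquad v\to\frac{3r}b<4,\qquad w-z\to-\frac rb,\qquad w'\to\frac{3r}b. \tag{24}$$

### D. Four types of eternal expansion

Using $\dot H=\alpha w'/2$, we can summarize this section as follows.

**Statement 2.** *Let $\xi,\rho_0>0$. Every eternal solution belongs to exactly one of four types.*

**(S)** *De Sitter type. Here $\sigma>-1$, $E\to0$, and both $\rho$ and $-\Pi$ tend to $\rho_0/(1+\sigma)$. If $3\xi+\sigma\le0$, then $\Pi$ is constant.*

**(O)** *Oscillatory type. Here $\sigma=-3\xi>-1$, $E\to0$, and (16) holds with a nonzero harmonic function $U(\tau)$.*

**(A)** *DE-dominated anti-Gaussian type. Here $\sigma=-1$, $h_*>0$, Eq. (24) holds, and $\log a\sim2\pi G\rho_0t^2/(3\xi-1)$.*

**(H)** *Hot type, described by (21). It requires $-1<\sigma<3$, or $\sigma=-1$ and $h_*>0$, or $\sigma=3$ and $r>4\xi$. For $\sigma<3$,*

$$\log a(t)\sim\frac{2\pi G(3-\sigma)}{3{\cal V}}\,t^2,\qquad \frac E{\rho+E}\to\frac{3(1+\sigma)}{3-\sigma}. \tag{25}$$

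*For $\sigma=3$ one has $H^2\to\alpha(r/4-\xi)$, although $E\to\infty$.*

## V. EXISTENCE AND STABILITY

### A. Basins of attraction

Let $c>0$ and $b\ge0$. Define

$$R^2=u^2+\frac\xi cv^2,\qquad R_1=\frac{z_\infty}{\sqrt{\sigma^2+\xi c}} .$$

Equation (12) gives $(R^2)'=2(g-b)v^2/c\le2\xi^{-1}(g-b)_+R^2$, where $x_+=\max\{x,0\}$. Since $g$ increases with $z$, the condition

$$R(T)\exp\left\{\frac1\xi\int_T^\infty[g(\tau,z_\infty+R_1)-b]_+\,d\tau\right\}<R_1 \tag{26}$$

ensures $R<R_1$ for all $\tau\ge T$. The integral converges by (8). The Cauchy–Schwarz inequality then gives $w-\varepsilon=z_\infty-\sigma u-\xi v>0$. The solution is therefore eternal and bounded.

For $b>0$, the open condition (26) implies type (S), and every solution of type (S) satisfies it at late times. By continuous dependence, the data of type (S) form an open set, which contains the constant solution. For $b=0$, all nonconstant solutions satisfying (26) are of type (O).

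Now let $c=0$ and $h_*>0$, and consider the region

$$0<v<4,\qquad \hat g<h_* . \tag{27}$$

Inside it $\hat g$ decreases. By (22), $v'>0$ at $v=0$ and $v'<0$ at $v=4$. The region is thus forward invariant. If also $z(T)>4\xi-r$, then $w>0$ forever by (22). Since $h\le\hat g(T)<h_*$, the solution is of type (A).

These conditions can be met when $T$ is large, and every solution of type (A) eventually meets them. Hence type (A) occurs, and its data form an open set.

### B. Exceptional solutions

Every hot solution satisfies

$$v\ge3,\qquad 3(h-Me^{-3\tau})\ge c\qquad(\tau\ge n) \tag{28}$$

for some integer $n$. Suppose that two hot solutions $z_1,z_2$ satisfy (28), with $z_1(n)=z_2(n)$ and $v_1(n)>v_2(n)$. While $\Delta=z_1-z_2\ge0$, Eqs. (7), (10) and (28) give

$$\xi\Delta''=(g_1-b)\Delta'+(g_1-g_2)v_2-c\Delta\ge(g_1-b)\Delta' .$$

Hence $\Delta'$ stays positive. But the asymptotics of Sec. IV require $\Delta\to0$, which is a contradiction.

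At $\tau=n$, the Borel set of data of these solutions therefore meets each line $z={\rm const}$ at most once. It has measure zero by Fubini's theorem. Transporting these sets by the smooth flow and taking the union over $n$, we see that the hot data have measure zero. In particular, no hot solution attracts an open set.

A static limit requires $w=0$ and $z=p(\tau,z)$. Since $\partial_\tau p<0$, these equations define a smooth curve in $(\tau,z,w)$ space. The data leading to it are a smooth image of part of this curve, so they also have measure zero.

### C. Construction of hot solutions

We use a shooting argument of Ważewski type (see, e.g., [11]) for Eq. (10), without imposing $w>0$ at first. Assume $c>0$, or $c=0$ and $h_*>0$. Put

$$\kappa=c/4,\qquad \Phi=h-\kappa z,\qquad\text{so that}\qquad \Phi'=(h-\kappa)v-4h .$$

Fix $\Phi_0>\max\{B,5\kappa\}$, and take $T$ so large that $Me^{-3T}\le1$. For $\tau\ge T$ define

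$$D_+=\{z>0,\ \Phi>\Phi_0,\ \Phi'>0\}. \tag{29}$$

This region contains every state with $z>0$, $\Phi>\Phi_0$ and $v\ge5$. In $D_+$ we have $v>4$, and (7) and (10) give

$$\xi v'\ge4(\Phi-B)>0,\qquad \Phi''=h(v-4)^2+(h-\kappa)v'>0 .$$

So a solution that enters $D_+$ stays there as long as it exists.

Let $D_-$ be the region $v<0$ if $c>0$, and the region (27) if $c=0$. Consider a continuous path of initial data with $z(T)>0$. If $c>0$ we require $z(T)>z_\infty$, and if $c=0$ we require $v(T)>0$.

Let $S_-$ consist of the data on the path whose solutions enter $D_-$. Let $S_+$ consist of those whose solutions enter $D_+$ with $v>0$ up to that moment. These sets are relatively open and disjoint. If both are nonempty, some point of the path belongs to neither. We call its solution a *threshold solution*.

A threshold solution has $v>0$ throughout. For $c=0$ this follows from (22). For $c>0$, at a first zero of $v$ we would have $\xi v'=-cu<0$, and the solution would enter $D_-$. Consequently it never enters $D_+$, and

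$$Ae^{z-4\tau}-\kappa z=\Phi\le\max\{\Phi_0,\Phi(T)\}. \tag{30}$$

Since $z$ increases, (30) shows that the solution is global and that $z,h=O(\tau)$. If $c>0$, the function $u$ is positive and increasing. By (L) it cannot have a finite positive limit. Hence $z\to\infty$, and (21) holds by Sec. IV B 3.

For $c>0$, fix any $z(T)>z_\infty$ with $\Phi(T)>\Phi_0$, and let $v(T)$ run from $-1$ to $5$. The endpoints belong to $S_-$ and $S_+$, respectively. Each such $z(T)$ thus gives a solution obeying (21). It has $w>0$ at late times if $\sigma<3$, or if $\sigma=3$ and $r>4\xi$. The case $c=0$ is covered in the next subsection.

### D. Nonsingular anti-Gaussian universes

Keep the assumptions of Sec. V C and let $\sigma<3$. Then $\kappa<3$ and $\sigma-\kappa=(\sigma-3)/4<0$. By (8), we can choose $\zeta_0>0$, independent of large $T$, with the following properties:

(a) $p<z$ whenever $\tau\ge T$, $z\ge\zeta_0$ and $\Phi\le\Phi_0$;

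(b) $(\sigma-\kappa)\zeta_0+5\xi-r\le\Phi_0$;

(c) $\zeta_0>z_\infty$ if $c>0$.

We now shoot along the path of states with $H=0$:

$$w(T)=0,\qquad z(T)=\zeta\ge\zeta_0,\qquad \xi v(T)=r-\sigma\zeta+\varepsilon(T,\zeta). \tag{31}$$

On this path $\Phi(T)\le\varepsilon-\kappa\zeta=\xi v(T)-r+(\sigma-\kappa)\zeta$. By (b), $\Phi(T)>\Phi_0$ implies $v(T)>5$, so that the state lies in $D_+$. Hence all large $\zeta$ belong to $S_+$, and every threshold solution has $\Phi(T)\le\Phi_0$.

Next take $\zeta=\zeta_0$ and let $T\to\infty$. On compact intervals of $s$, the function $z(T+s)$ converges in $C^1$ to a solution $Z$ of $\xi Z''+bZ'+cZ=3r$ with $Z(0)=\zeta_0$, and $\hat g\to0$.

If $c=0$, then $Z'\to3r/b\in(0,4)$. If $c>0$ and the roots are not real and positive, then $Z$ tends to $z_\infty$ or oscillates about it, so $Z'<0$ somewhere. In both cases $\zeta_0\in S_-$ for all large $T$, and a threshold solution exists.

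By (30) and (a), this solution has $p<z$ for all $\tau\ge T$. Equation (4) then gives $w'(T)>0$ and $w>0$ for $\tau>T$. For $c>0$ we already know that it is hot. For $c=0$ it is eternal and avoids (27), so it is hot by Statement 2.

Solve $\ddot\tau=\alpha w'(\tau)/2$ with $\tau(t^*)=T$ and $\dot\tau(t^*)=0$. The result is a smooth universe, even in $t-t^*$, which exists for all real $t$ by (14). Since $a(t)\ge a(t^*)>0$, its timelike and null geodesics are complete.

It remains to consider real roots $0<s_1\le s_2$. This is the region

$$\xi<\tfrac13,\qquad -1<\sigma\le3\xi-2\sqrt{3\xi}. \tag{32}$$

Here $\sigma<0$ and $|\sigma|/\xi=3+s_1+s_2$. At a bounce, $w=0$ and $w'>0$, so $z>p>0$. Equation (9) gives $v>s_2z>0$, and hence $Y\equiv v-s_2u>0$. By (12),

$$\xi Y'=\xi s_1Y+gv .$$

Thus $Y$ grows at least exponentially while $v>0$. At a first zero of $v$, the inequality $Y>0$ would give $u<0$ and $\xi v'=-cu>0$, which is impossible. So the growth persists, and by (15) the solution is not eternal.

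We have proved the following two statements.

**Statement 3.** *Each type in Statement 2 occurs, for sufficiently large $T$, at all parameter values listed for it. The data of type (S) with $3\xi+\sigma>0$, and those of type (A), form open sets. The data of type (O) have nonempty interior. The data of type (H), and those with a static limit, have measure zero.*

**Statement 4.** *Let $\xi,\rho_0>0$ and $-1\le\sigma<3$. A time-symmetric, causally geodesically complete bouncing solution of type (H) exists if and only if either $\sigma=-1$ and $3{\cal V}\rho_0<4(3\xi-1)$, or $\sigma>-1$ and $(\xi,\sigma)$ lies outside the region (32). In these cases there is such a solution for every sufficiently large value of the minimal scale factor, and it obeys (25) as $t\to\pm\infty$.*

## VI. DISCUSSION

The table lists all eternal solutions for $\xi,\rho_0>0$. Almost every other initial state leads to a turning point.

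| Parameters | Data of positive measure | Data of measure zero |
|---|---|---|
| $\sigma<-1$ | none | none |
| $\sigma=-1$, $3{\cal V}\rho_0\ge4(3\xi-1)$ | none | none |
| $\sigma=-1$, $3{\cal V}\rho_0<4(3\xi-1)$ | (A) | (H) |
| $-1<\sigma<-3\xi$ | none | constant $\Pi$, (H) |
| $-1<\sigma=-3\xi$ | (O) | constant $\Pi$, (H) |
| $\max\{-1,-3\xi\}<\sigma<3$ | (S) | (H) |
| $\sigma=3$, ${\cal V}\rho_0>4\xi$ | (S) | (H) |
| $\sigma=3$, ${\cal V}\rho_0\le4\xi$, or $\sigma>3$ | (S) | none |

The exact massless solution of [5] is a hot solution at the edge $\sigma=-1$, where the rate (25) reaches the bound (14). Statement 4 shows that its bounce and its anti-Gaussian growth require neither massless particles nor $\sigma=-1$. For $-1<\sigma<0$, DM and DE keep fixed positive shares of the total energy along hot solutions. For $\sigma>0$ the DE density on these solutions eventually becomes negative.

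The classification also fixes the limits of the approximations used in [5]. The DE-dominated anti-Gaussian law survives the addition of coupled DM only when $3{\cal V}\rho_0<4(3\xi-1)$. This is the node condition found in [6] for the massless source, which we have shown to be necessary and sufficient for eternal expansion at $\sigma=-1$. The superexponential solution violates (14), so any amount of coupled DM destroys it. The cold DM solution has $v=5/2$, so its momenta grow as $a^{3/2}$ and it leaves the nonrelativistic regime in which it was derived.

In [7] the Little Rip is presented as the fate of this model. Statement 1 confirms the absence of the Big Rip and extends it to every equation of state. However, for $\xi,\rho_0>0$, eternal expansion with $H\to\infty$ occurs on a set of positive measure only in the third row of the table. In the linearly unstable domains $\sigma<-1$ and $-1<\sigma<-3\xi$, almost every expanding universe reaches a maximal size and contracts.

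Our results concern homogeneous isotropic solutions. Statements 2–4 do not cover $\xi\le0$, $\rho_0\le0$ or negative couplings. Conditions (26) and (27) describe explicit parts of the basins of attraction, and we have no closed formula for their boundaries.
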